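\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=15cm,textheight=22.5cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,booktabs}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\flip}[1]{\overline{#1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trmax}{\tr_{\mathrm{max}}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\title{Marked Edges, Koch Chains, and a Short Proof\\ of the $9.08^n$ Bound for Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rutschmann and Wettstein showed, with the help of a large machine computation, that $n$ points in the plane can have $\Omega(9.08^n)$ triangulations.
We give a short proof that needs no computer.
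Marking the edges of partial triangulations turns both ways of adding chains into convolutions.
Two applications of the Cauchy--Schwarz inequality then control all large Koch chains in terms of two chains with $16$ and $32$ edges.

The same convolution rule gives a half-page proof of the exact growth rate of twin chains, whose numerical evaluation is the source of the sharper constant $9.083095$.
\end{abstract}

\section{Introduction}

Consider a finite set $P$ of points in the plane.
We always assume \emph{general position}: the $x$-coordinates are distinct and no line contains three of the points.
A \emph{triangulation} of $P$ is a maximal family of pairwise non-crossing segments with endpoints in $P$.
We write $\tr(P)$ for the number of triangulations of $P$, and $\trmax(n)$ for its largest value over all sets of $n$ points.

\subparagraph{Triangulations.}
Sharir and Sheffer~\cite{ss} proved that $\trmax(n)\le 30^n$.
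The base of the lower bound was raised to $8$ by Garc\'ia, Noy, and Tejel~\cite{gnt}, to $8.48$ by Aichholzer et al.~\cite{ahh}, and to $8.65$ by Dumitrescu et al.~\cite{dsst}.
The record is the following result of Rutschmann and Wettstein~\cite{rw}.

\begin{theorem}\label{thm:main}
We have $\trmax(n)=\Omega(9.08^n)$.
\end{theorem}

Their point sets are built from the \emph{Koch chains} $K_s$, which have $2^s$ edges.
They count triangulations by a dynamic program, run in floating point arithmetic up to $s=21$.
The best of their tabulated bounds first exceeds $9.08$ at a chain with $1024$ edges.
Bui~\cite{bui} and Bouvel, F\'eray, Goaoc, and Koechlin~\cite{bfgk} have since extended the counting method to more general point sets, and their searches found no better construction.
We are not aware of an earlier proof of Theorem~\ref{thm:main} that avoids a computer.

\subparagraph{Convolutions.}
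Chains, their two sums, Koch chains, partial triangulations, and the decomposition in Lemma~\ref{lem:strip} all come from~\cite{rw}.
We prove what we need about them from scratch.
It is also known that convex sums become products after a suitable transformation.
This appears in the work of Bacher and Mouton~\cite{bm} on nearly convex polygons and, by way of a long power series computation, in~\cite{rw}.

We use a form of this fact in which all terms are non-negative, and prove it by marking edges (Proposition~\ref{prop:convex}).
Non-negativity lets us attach a random variable to every Koch chain.
An upper bound on its variance can be passed from $K_s$ to $K_{s+2}$, and this replaces the machine computation.
The arithmetic that remains is displayed in Section~\ref{sec:numbers}.

\subparagraph{Twin chains.}
Rutschmann and Wettstein sharpen the constant by means of \emph{twin chains}.
Their analysis of these takes several pages and relies on asymptotic results of Asinowski, Krattenthaler, and Mansour~\cite{akm}.
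In Section~\ref{sec:twin} we obtain the growth rate directly.
The flip $\flip C$ and the integers $M$ and $D$ are defined in Sections~\ref{sec:chains} and~\ref{sec:triangulations}.

\begin{theorem}\label{thm:twin}
Let $C$ be a chain with $m$ edges, and let $W_N$ be the twin-$C$ chain with $n=2Nm+1$ edges. Then
\[
\lim_{N\to\infty}\tr(W_N)^{1/n}=\bigl(M(C)\,D(\flip C)\bigr)^{1/m}.
\]
\end{theorem}

For $C=K_{21}$ the right-hand side is $9.083095\ldots$, which gives $\trmax(n)=\Omega(9.083095^n)$.
Our hand calculation does not reach these further decimals.
They still require a machine evaluation of the two integers in Theorem~\ref{thm:twin}, which we have not repeated and quote from~\cite[Table~2]{rw}.
The proofs of Theorems~\ref{thm:main} and~\ref{thm:twin} use no result or computed value from~\cite{rw}.

\section{Chains and Their Sums}\label{sec:chains}

\begin{definition}
A \emph{chain with $n\ge1$ edges} is a sequence of points $p_0,\dots,p_n$, ordered from left to right, such that every segment $p_ip_k$ passes above all the points $p_j$ with $i<j<k$ or below all of them.
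\end{definition}

We write $E$ for the chain with one edge.
The \emph{flip} $\flip C$ of a chain $C$ is its mirror image in the $x$-axis.
No segment $p_ip_k$ crosses the path $p_0p_1\dots p_n$, so this path belongs to every triangulation, and the two sides of it are triangulated independently.
If $U(C)$ counts the triangulations of the region between the path and the upper convex hull, then
\begin{equation}\label{eq:split}
\tr(C)=U(C)\,U(\flip C).
\end{equation}

Given chains $C_1$ and $C_2$, translate them so that $C_1$ ends and $C_2$ begins at the origin, which we call the \emph{junction}.
Apply the shear $(x,y)\mapsto(x,y+\theta x)$ to $C_2$.
For large $\theta$, each point of either chain, other than the junction, lies above every line through two points of the other chain.
Call a segment \emph{spanning} if its endpoints are strictly on opposite sides of the junction.
Then every spanning segment passes above all points between its endpoints.
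The union is therefore a chain, the \emph{convex sum} $C_1\vee C_2$.

The \emph{concave sum} $C_1\wedge C_2$ is the flip of $\flip{C_1}\vee\flip{C_2}$.
Its spanning segments pass below the points in between.
These descriptions fix the orientation of every triple of points.
Hence neither the choice of $\theta$ nor the bracketing of a repeated sum of one kind affects any of our counts.

\begin{definition}
The \emph{Koch chains} are given by $K_0=E$ and $K_{s+1}=\flip{K_s}\vee\flip{K_s}$.
Thus $K_s$ has $2^s$ edges, and $\flip{K_{s+1}}=K_s\wedge K_s$.
\end{definition}

\section{Marked Triangulations of Chains}\label{sec:triangulations}

A \emph{roof} of a chain is a left-to-right path from $p_0$ to $p_n$ in which every edge passes above all points between its endpoints.
A roof edge $p_ip_k$ with $k>i+1$ closes off a simple polygon $p_ip_{i+1}\dots p_k$.
A \emph{partial triangulation} $T$ consists of a roof and a triangulation of each of these polygons.
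Let $v(T)$ be the number of its roof edges.
Note that $U(C)$ counts the partial triangulations whose roof is the upper hull.

\begin{definition}
Let $a_j(C)$ be the number of partial triangulations of $C$ in which $j$ roof edges have been marked, so that $\sum_j a_j(C)z^j=\sum_T(1+z)^{v(T)}$.
For $k\in\mathbb Z$, put
\[
q_k(C)=\sum_{j\ge|k|}a_j(C),\qquad
M(C)=q_0(C),\qquad
D(C)=\sum_{k\in\mathbb Z}q_k(C)=\sum_j(2j+1)\,a_j(C).
\]
\end{definition}

For example, $a(E)=(1,1)$ and $D(E)=4$.
For every chain with $n$ edges,
\begin{equation}\label{eq:compare}
U(C)\le M(C)\le D(C)\le(2n+1)\,M(C).
\end{equation}
We write $*$ for the convolution of sequences.

\subsection{Concave and Convex Sums}

\begin{lemma}\label{lem:concave}
We have $a(C_1\wedge C_2)=a(C_1)*a(C_2)$.
Moreover, both $M$ and $U$ are multiplicative under concave sums.
\end{lemma}
\begin{proof}
Every roof of $C_1\wedge C_2$, including the upper hull, passes through the junction.
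So a partial triangulation is just a pair of partial triangulations of $C_1$ and $C_2$.
\end{proof}

\begin{lemma}\label{lem:strip}
Each partial triangulation of $C_1\vee C_2$ arises in exactly one way from partial triangulations $T_1$ of $C_1$ and $T_2$ of $C_2$, either as their union or by adding a \emph{strip} of triangles to their union.
A strip covers the $l_1\ge1$ roof edges of $T_1$ and the $l_2\ge1$ roof edges of $T_2$ nearest to the junction, and replaces them by one spanning edge, the \emph{bridge}.
For given $l_1$ and $l_2$ there are $\binom{l_1+l_2-2}{l_1-1}$ strips.
\end{lemma}
\begin{proof}
A roof has at most one spanning edge.
As long as it has one, remove the triangle below that edge.
This ends with the union of some $T_1$ and $T_2$.
Read backwards, the first triangle rests on the two roof edges at the junction.
Each later triangle rests on the current bridge and the next roof edge to its left or right.
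Every order of the $l_1-1$ left and $l_2-1$ right steps is possible, because each new edge is spanning and so passes above all points in between.
\end{proof}

\begin{proposition}\label{prop:convex}
We have $q(C_1\vee C_2)=q(C_1)*q(C_2)$.
In particular, $D$ is multiplicative under convex sums.
\end{proposition}
\begin{proof}
Fix $T_1$ and $T_2$.
By Vandermonde's identity,
\begin{equation}\label{eq:vandermonde}
\binom{l_1+l_2-2}{l_1-1}=\sum_{r\ge1}\binom{l_1-1}{r-1}\binom{l_2-1}{r-1}.
\end{equation}
So we can encode a strip by marking the same number $r$ of covered edges on each side, always including the outermost covered edge.
A strip together with a marking of the uncovered edges then corresponds to markings of the two whole roofs, say with $i$ and $j$ marks, together with a number $1\le r\le\min(i,j)$.
Indeed, the $r$-th marks from the junction tell us where the strip ends.

There remain $i+j-2r$ uncovered marks, and the bridge may be marked or not.
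Including the case without a strip, the two markings contribute
\[
z^{i+j}+\sum_{r=1}^{\min(i,j)}z^{i+j-2r}(1+z)=z^{|i-j|}+z^{|i-j|+1}+\dots+z^{i+j}
\]
to $\sum_h a_h(C_1\vee C_2)z^h$.
Their contribution to $q_k(C_1\vee C_2)$ is thus $2\min(i,j)+1$ for $|k|\le|i-j|$, and from there it drops by one with each increase of $|k|$ until it vanishes.
This is exactly the number of ways to write $k=k_1+k_2$ with $|k_1|\le i$ and $|k_2|\le j$.
Summing over all pairs of marked partial triangulations proves the claim.
\end{proof}

The sum $z^{|i-j|}+\dots+z^{i+j}$ is the classical Clebsch--Gordan rule.

\subsection{From Partial to Complete Triangulations}

The upper hull of a convex sum is a single edge.
Hence Lemma~\ref{lem:strip} gives
\begin{equation}\label{eq:full}
U(C_1\vee C_2)=\sum_{T_1,T_2}\binom{v(T_1)+v(T_2)-2}{v(T_1)-1}\ \ge\ U(C_1)\,U(C_2).
\end{equation}

\begin{corollary}\label{cor:close}
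For every chain $C$ with $m$ edges,
\[
U(C\vee C)\ge\frac{M(C)^2}{4m}\ge\frac{D(C)^2}{36m^3}
\qquad\text{and}\qquad
\trmax(n)\ge\tr(C)^{\lfloor(n-1)/m\rfloor}.
\]
\end{corollary}
\begin{proof}
By \eqref{eq:full}, \eqref{eq:vandermonde}, and Cauchy--Schwarz,
\[
U(C\vee C)=\sum_{r=1}^{m}\Bigl(\sum_T\binom{v(T)-1}{r-1}\Bigr)^2
\ge\frac1m\Bigl(\sum_T2^{v(T)-1}\Bigr)^2=\frac{M(C)^2}{4m},
\]
and $D(C)\le 3m\,M(C)$ by \eqref{eq:compare}.
Next, \eqref{eq:split}, \eqref{eq:full}, and Lemma~\ref{lem:concave} give $\tr(C_1\vee C_2)\ge\tr(C_1)\tr(C_2)$.
Apply this to a convex sum of $\lfloor(n-1)/m\rfloor$ copies of $C$, padded with copies of $E$ to $n$ points.
\end{proof}

\section{Koch Chains}\label{sec:koch}

Put $D_s=D(\flip{K_s})$.
Let $Y_s$ be a random integer with $\Pr[Y_s=k]=q_k(\flip{K_s})/D_s$, and let $Y_s'$ be an independent copy.
The distribution is symmetric about zero.
We use three of its parameters:
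\[
V_s=\Ex\,Y_s^2,\qquad c_s=\Pr[Y_s=Y_s'],\qquad g_s=\Ex\,|Y_s-Y_s'|.
\]

\subsection{Two Steps of the Recursion}

\begin{lemma}\label{lem:step}
With $c=c_s$ and $g=g_s$, we have
\begin{align}
D_{s+2}&=c(2-c)\,D_s^4,\label{eq:D}\\
V_{s+2}&=2V_s+\frac{c}{2-c}\cdot2V_s+\frac{2-2c}{2-c}\cdot\frac{4g-1+c}{4c}.\label{eq:V}
\end{align}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:convex}, the sequence $q(K_{s+1})$ is $D_s^2$ times the distribution of $Y_s-Y_s'$.
In particular $M(K_{s+1})=cD_s^2$.
Let $X$ and $X'$ be independent with distribution $a(K_{s+1})/M(K_{s+1})$.
The sums of $1$, $|k|$, and $k^2$ over $|k|\le j$ are $2j+1$, $j(j+1)$, and $f(j):=j(j+1)(2j+1)/3$.
Therefore
\[
\Ex(2X+1)=1/c,\qquad \Ex\,X(X+1)=g/c,\qquad \Ex f(X)=2V_s/c.
\]
Put $\mu=\Ex X=(1-c)/(2c)$.
By Lemma~\ref{lem:concave}, the sequence $a(\flip{K_{s+2}})$ is $c^2D_s^4$ times the distribution of $X+X'$.
So $D_{s+2}=c^2D_s^4(4\mu+1)$, which is \eqref{eq:D}.
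Since $f(i+j)=f(i)+f(j)+2ij(i+j+1)$, we also get
\[
V_{s+2}=\frac{\Ex f(X+X')}{4\mu+1}=\frac{4V_s/c+2\mu(2g/c-\mu)}{(2-c)/c},
\]
which is \eqref{eq:V}.
\end{proof}

By \eqref{eq:D} we have $D_{s+2}\le D_s^4$.
So $D_s^{1/2^s}$ decreases to a limit $\gamma_0$ along even $s$ and to a limit $\gamma_1$ along odd $s$.

\begin{corollary}\label{cor:limit}
We have $\lim_{s\to\infty}\tr(K_s)^{1/2^s}=\gamma_0\gamma_1$.
\end{corollary}
\begin{proof}
Corollary~\ref{cor:close} and \eqref{eq:compare} give
$D_s^2/(36\cdot8^s)\le U(K_{s+1})\le D(K_{s+1})=D_s^2$.
By \eqref{eq:split} and Lemma~\ref{lem:concave},
$\tr(K_{s+2})=U(K_{s+2})\,U(K_{s+1})^2=D_{s+1}^2D_s^4\cdot2^{-O(s)}$.
\end{proof}

\subsection{Bounding All Later Steps}

The variance alone bounds both $g_s$ and $c_s$ in the directions that we need.
The first inequality below goes back to Plackett~\cite{plackett} and the second to Hodges and Lehmann~\cite{hl}.

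\begin{lemma}\label{lem:ineq}
If $V_s+\frac1{12}\le\sigma^2$ with $\sigma>0$, then
\[
g_s\le2\sqrt{V_s/3}\le1.155\sqrt{V_s}
\qquad\text{and}\qquad
c_s\ge\frac{3}{5\sqrt5\,\sigma}\ge\frac{0.268}{\sigma}.
\]
\end{lemma}
\begin{proof}
Let $S(y)=\Ex\sgn(y-Y_s')$.
By symmetry, $g_s=2\,\Ex[Y_sS(Y_s)]$.
For any three numbers, the sum of $\sgn(y-y')\sgn(y-y'')$ over the three choices of $y$ among them is at most $1$.
Applied to three independent copies of $Y_s$, this gives $\Ex\,S(Y_s)^2\le\frac13$.
Cauchy--Schwarz now yields the first bound.

Let $\rho$ be the step function with value $\Pr[Y_s=k]$ on $[k-\frac12,k+\frac12)$.
Then $\int\rho=1$, $\int x^2\rho\le\sigma^2$, and $\int\rho^2=c_s$.
For $w(x)=\max(5\sigma^2-x^2,0)$, Cauchy--Schwarz gives
\[
16\sigma^4\le\Bigl(\int\rho w\Bigr)^2\le c_s\int w^2=c_s\cdot\frac{80\sqrt5}{3}\,\sigma^5.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tail}
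Suppose that $\sigma\ge8$ and $V_s+\frac1{12}\le\sigma^2$.
Then, for all $i\ge0$,
\[
D_{s+2i}^3\ge\bigl(0.387\,D_s^3/\sigma\bigr)^{4^i}.
\]
\end{proposition}
\begin{proof}
The function $c(2-c)$ increases on $[0,1]$.
So \eqref{eq:D} and Lemma~\ref{lem:ineq} give
\[
D_{s+2}\ge\frac{0.268}{\sigma}\Bigl(2-\frac{0.268}{8}\Bigr)D_s^4\ge\frac{0.527}{\sigma}\,D_s^4.
\]
By \eqref{eq:V}, the difference $V_{s+2}-2V_s$ is a convex combination of $2V_s\le2\sigma^2$ and a number that is at most $g_s/c_s\le4.31\sigma^2$.
Hence $V_{s+2}+\frac1{12}\le6.31\sigma^2$, and the hypothesis holds for $s+2$ with $\sigma'=2.52\sigma$.
As $0.527^3/2.52>0.387^3$, we obtain
\[
0.387\,D_{s+2}^3/\sigma'\ge\bigl(0.387\,D_s^3/\sigma\bigr)^4.
\]
Iterate this $i$ times and drop the factor in front of $D_{s+2i}^3$, which is less than $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:numbers}

Start from $a(E)=(1,1)$ and use $q(K_{s+1})=q(\flip{K_s})*q(\flip{K_s})$ and $a(\flip{K_{s+1}})=a(K_s)*a(K_s)$.
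One passes from $a$ to $q$ by partial sums and back by differences.
This produces Table~\ref{tab:koch}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
$a(K_1)$ & 2, 3, 1\\
$q(\flip{K_2})$ & 36, 32, 20, 7, 1\\
$a(K_3)$ & 366, 926, 1104, 928, 576, 255, 75, 13, 1\\
$10^5q(\flip{K_4})/M(\flip{K_4})$ & 100000, 99256, 95493, 86246, 71122, 52473, 34138, 19368,\\
 & 9483, 3956, 1383, 396, 90, 16, 2, 0, 0\\
\midrule
$q(\flip{K_1})$ & 4, 3, 1\\
$a(K_2)$ & 6, 13, 11, 5, 1\\
$q(\flip{K_3})$ & 1296, 1260, 1104, 803, 457, 194, 58, 11, 1\\
$a(K_4)$ & 325924, 905340, 1303706, 1484594, 1462878, 1276557, 983523,\\
 & 660697, 381517, 186750, 76358, 25618, 6882, 1427, 215, 21, 1\\
$10^5q(\flip{K_5})/M(\flip{K_5})$ & 100000, 99871, 99156, 97132, 93097, 86621, 77708, 66832,\\
 & 54849, 42798, 31656, 22137, 14598, 9051, 5260, 2855, 1441,\\
 & 674, 291, 115, 41, 14, 4, 1, 0, \dots, 0\\
\bottomrule
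\end{tabular}
\caption{The first terms of the recursion, listed from index $0$ upwards.
Within each half, every sequence is computed from the one above it.
The last sequence of each half is rounded to the nearest integer, and all others are exact.}
\label{tab:koch}
\end{table}

We read off $D_2=156$, $D_3=9072$, $M(K_3)=4244$, and $M(K_4)=9082008$.
Equation~\eqref{eq:D} can be written as $D_{s+2}=M(K_{s+1})\bigl(2D_s^2-M(K_{s+1})\bigr)$, so
\[
D_4=188552432,\qquad D_5=9082008\cdot155520360>1.4124\cdot10^{15}.
\]
Let $t_k=q_k(\flip{K_s})/M(\flip{K_s})$.
Then $c_s=\sum t_k^2/(\sum t_k)^2$ and $V_s=\sum k^2t_k/\sum t_k$, where all sums range over $k\in\mathbb Z$.
The table gives the following values, and the last column comes from Lemma~\ref{lem:ineq}.
\[
\begin{array}{c|ccc|ccc}
s&\sum t_k&\sum t_k^2&\sum k^2t_k&c_s\in&V_s<&g_s<\\\hline
4&10.4684&8.1738&140.3&(0.07458,\,0.07459)&13.41&4.23\\
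5&17.1240&13.5163&599.0&(0.04609,\,0.04610)&34.99&6.84
\end{array}
\]
The three sums are shown rounded, and the stated bounds allow for the rounding in Table~\ref{tab:koch}.
Substituting these bounds into Lemma~\ref{lem:step} yields
\[
D_6>1.814\cdot10^{32},\qquad V_6<79.4,\qquad
D_7>3.583\cdot10^{59},\qquad V_7<211.5.
\]
So Proposition~\ref{prop:tail} applies with $\sigma=8.92$ for $s=6$ and with $\sigma=14.55$ for $s=7$.
Letting $i\to\infty$, we get
\[
\gamma_0^{192}\ge\frac{0.387\,D_6^3}{8.92}>2.58\cdot10^{95},\qquad
\gamma_1^{384}\ge\frac{0.387\,D_7^3}{14.55}>1.22\cdot10^{177}.
\]
Consequently
\[
(\gamma_0\gamma_1)^{384}>8.12\cdot10^{367}>8.04\cdot10^{367}>9.08^{384}.
\]
By Corollary~\ref{cor:limit}, some fixed $K_s$ has more than $9.08^{2^s}$ triangulations.
Corollary~\ref{cor:close} with $C=K_s$ now gives $\trmax(n)=\Omega(9.08^n)$.\qed

\section{Twin Chains}\label{sec:twin}

Fix a chain $C$ with $m$ edges, and let $P_N$ be the convex sum of $N$ copies of $\flip C$.
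Following~\cite{rw}, the \emph{twin-$C$ chain} is
$W_N=\flip{P_N}\vee E\vee\flip{P_N}$.

\begin{proof}[Proof of Theorem~\ref{thm:twin}]
Let $N\ge2$ and $h=\lfloor N/2\rfloor$.
We have $D(P_N)=D(\flip C)^N$ by Proposition~\ref{prop:convex}.
So \eqref{eq:compare}, \eqref{eq:full}, and Corollary~\ref{cor:close} give
\[
\frac{D(\flip C)^{2h}}{36(hm)^3}\le U(P_h\vee P_h)\le U(P_N)\le D(\flip C)^N.
\]
Since $\flip{W_N}=P_N\wedge E\wedge P_N$, we have $U(\flip{W_N})=U(P_N)^2$.
This equals $D(\flip C)^{2N}$ up to a factor polynomial in $N$.

For the other side, $M(\flip{P_N})=M(C)^N$ by Lemma~\ref{lem:concave}.
Every partial triangulation of $\flip{P_N}$ extends to one of $\flip{P_N}\vee E$ with one more roof edge, and this does not decrease any binomial coefficient in \eqref{eq:full}.
Therefore
\[
\frac{M(C)^{2N}}{4Nm}\le U(\flip{P_N}\vee\flip{P_N})\le U(W_N)\le D(W_N)=4D(\flip{P_N})^2\le4(2Nm+1)^2M(C)^{2N}.
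\]
Multiply the two estimates as in \eqref{eq:split} and take $n$-th roots.
\end{proof}

By the binomial theorem, $M$ is the sum of $2^{v(T)}$ and $D$ is the sum of $2^{v(T)}(v(T)+1)$ over all partial triangulations $T$.
So $M(C)$ and $D(\flip C)$ are the numbers called $\tau^m$ and $\lambda^m$ in~\cite{rw}.
For $C=K_{21}$ they are obtained by continuing the recursion of Table~\ref{tab:koch} to $s=21$, and the machine evaluation in~\cite[Table~2]{rw} gives $\lambda\tau=9.083095\ldots$.
Given that value, Corollary~\ref{cor:close} applied to a long twin-$K_{21}$ chain yields $\trmax(n)=\Omega(9.083095^n)$.

\end{document}
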